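\documentclass[12pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{fact}[theorem]{Fact}
\numberwithin{equation}{theorem}

\newcommand{\reals}{{\mathbb R}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\CM}{{\mathcal M}}
\newcommand{\CH}{{\mathcal H}}
\newcommand{\CC}{{\mathcal C}}
\newcommand{\CS}{{\mathcal S}}
\newcommand{\ff}{{\mathfrak f}}
\newcommand{\sub}{\subseteq}
\newcommand{\pf}{\noindent{\bf Proof }}
\newcommand{\head}[1]{\vspace{3mm}\noindent{\bf #1 }}
\newcommand{\step}[1]{\vspace{2mm}\noindent{\em #1 }}

\title[Almost everywhere, everything is standard]{A question of
Hrushovski and Peterzil and the local theory of o-minimal fields;\\
Almost everywhere, everything is standard}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that at almost every point, any first order property of the
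germ of a map definable in an o-minimal field is equivalent to a
semialgebraic condition on finitely many of its derivatives. The
condition can be computed, and does not depend on the structure. We
deduce that the local theory of o-minimal fields at almost all points
is that of real analytic maps, and that it is decidable.
\end{abstract}

\maketitle

By an {\em o-minimal field} we mean an expansion of a real closed field
in which the only definable subsets of the line are the finite unions
of points and intervals.

According to the trichotomy theorem \cite{PS}, an o-minimal structure
is, near each of its points, trivial, linear, or an o-minimal field.
In the last case the theorem does not say what the definable sets are,
and one would like to understand them by a comparison with the real
numbers. Van den Dries asked in \cite{VDD}:
\vspace{3mm}

\noindent(*)\hspace{3mm}{\em Can every sentence which is true in some
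o-minimal field be satisfied in an expansion of
$\la\reals,<,+,\cdot\ra$?}
\vspace{3mm}

Hrushovski and Peterzil \cite{HP} showed that the answer is no. In the
o-minimal field of Lipshitz and Robinson \cite{LR} every formal power
series defines a function near $0$, so that $F=z^2F'+z$ acquires a
holomorphic solution at the origin. Later work widened the gap.
Cluckers, Lipshitz and Robinson \cite{CLR} built an infinite tower of
such examples. Rennet \cite{Re}, answering Schoutens \cite{Sch}, proved
that the common theory of o-minimal fields has no recursive
axiomatization.

The paper \cite{HP} closes by asking for a restricted class
$\mathcal K$ of o-minimal fields which could take the place of the
reals in (*), and it singles out a local form of the problem:
\vspace{3mm}

\noindent(**)\hspace{3mm}{\em In an o-minimal field, restrict a
sentence to cubes of radius $t$ and let $t$ tend to $0$. Is the limit
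truth value attained also in a member of $\mathcal K$?}
\vspace{3mm}

We prove that the answer to (**) is positive as soon as the center of
the cube avoids a definable set of smaller dimension. For $\mathcal K$
one can then take the single structure $\reals_{an}$, the real field
with restricted analytic functions.

To be precise, let $\mathcal L$ be the language of ordered rings with
$n$-ary function symbols $f=(f_1,\ldots,f_d)$. Given
$\CM=\la R,<,+,\cdot,f\ra$, $a\in R^n$ and $t>0$, put
$$\CM_{a,t}=\la R,<,+,\cdot,f_{a,t},t\ra,$$
where $f_{a,t}(x)$ is $f(a+x)$ on $[-t,t]^n$ and $0$ elsewhere. Let
$\phi$ be a sentence of $\mathcal L\cup\{t\}$. We say that $\phi$
{\em holds at $a$} if $\CM_{a,t}\models\phi$ for all small enough
$t>0$. Quantifiers range over all of $R$, so sentences restricted as in
(**) are a special case. {\em Almost every $a$} means every $a$ outside
a definable set with empty interior. A {\em differential condition} is
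a Boolean combination of polynomial inequalities, with integer
coefficients, in the values $\partial^\alpha f_j(a)$.

\begin{theorem}\label{main}
From each sentence $\phi$ one can compute a differential condition
$\phi^\partial$ with the following property. If $f$ is definable in an
o-minimal field, then for almost every $a$, the sentence $\phi$ holds
at $a$ if and only if $\phi^\partial$ does.
\end{theorem}

\begin{theorem}\label{transfer}
The following are equivalent, and the set of sentences $\phi$ which
satisfy them is decidable.
\begin{enumerate}
\item For some $f$ definable in some o-minimal field, $\phi$ holds at
all points of a nonempty open set.
\item For some real analytic $f$ on a ball in $\reals^n$, $\phi$ holds
at all points of the ball.
\item $\phi^\partial$ has a solution in an ordered field with $n$
commuting derivations.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{uniform}
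From each formula $\psi(x,y)$, with $y$ a single variable, one can
compute a number $q$ such that the sentence ``for all $x$, the set
$\{y:\psi(x,y)\}$ has at most $q$ boundary points'' holds almost
everywhere, for every $f$ definable in any o-minimal field.
\end{theorem}

Applying Theorem \ref{transfer} to $\neg\phi$, we get a transfer
principle: {\em a sentence which is true of all real analytic germs
holds almost everywhere in every o-minimal field.} No assumption is
made on the growth of definable functions or on the existence of
smooth cell decompositions.
\vspace{2mm}

\noindent{\em Remark } The example of \cite{HP} shows that the
exceptional set is needed. Moreover the germ at the origin of
$(x_0,x)\mapsto f(x/x_0)$ encodes all of $f$, so (**) at arbitrary
points contains the global problem. Our theorems do not address that
problem.
\vspace{2mm}

It is observed in \cite{HP} that a positive answer to (*) would have had
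consequences for groups and for exponentiation. Here are their local
forms:

1. Let $f$ be the multiplication of a definable group, written in
definable coordinates. The germ of $f$ at $(a,b)$ defines a copy of the
local group, by $(a'b)\circ(ab')=a'b'$. For almost every $(a,b)$, this
copy has each first order property which is common to all real
analytic local groups.

2. The germ of an exponential function at $0$ is
$\exp(a+x)/\exp(a)$ for any $a$. Hence all o-minimal fields with an
exponential satisfying $\exp'=\exp$ agree on the sentences which hold
of it at $0$, and these sentences form a decidable set. Compare
\cite{BS} and \cite{BG} for the global problem.
\vspace{2mm}

The main new step is Theorem \ref{lift}, which says that near generic
points formal identities are true identities. Its first two steps
follow Wilkie's desingularization \cite{Wi} and Tougeron's implicit
function theorem \cite{To}. Afterwards we adapt the normalization of
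\cite{BM} and \cite{RSW} and Gabrielov's theorem of the complement
\cite{Ga}. The Lipshitz--Robinson construction supplies the finiteness
that we need. Le Gal \cite{LG} had derived quasianalyticity for real
functions whose jets are sufficiently transcendental. The difficulty
here is that $f$ may satisfy an arbitrary system of partial
differential equations.

\head{Generic points}
In order to use compactness we work with a recursive theory $T$ in
$\mathcal L$. ``Definable'' allows parameters. Let $\dim X$ be the
largest $l$ such that some coordinate projection of $X$ to $R^l$ has
interior, and let $\dim\emptyset=-1$. The axioms are:

(T1) $R$ is real closed, and every nonempty bounded definable subset of
$R$ has a supremum.

(T2) Every definable $g:R\to R$ is, on some interval $(0,\epsilon)$,
continuous and either constant or strictly monotone.

(T3) Let $X\neq\emptyset$ and $g:X\to R$ be definable, and $r\geq1$.
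Call $x\in X$ good if near $x$ the set $X$ is a $C^r$ submanifold of
dimension $\dim X$ on which $g$ is $C^r$. Then the other points of $X$
form a set of dimension less than $\dim X$.

These schemes hold in all o-minimal fields. (See \cite{Fo} for their
relation to definable completeness and local o-minimality, the axioms
considered in \cite{Sch}.) We prove Theorems \ref{main}--\ref{uniform}
for all models of $T$. Thus, in contrast with \cite{Re}, $T$ proves
every statement ``$\phi$ holds almost everywhere'' which is true in all
o-minimal fields.

Let $\CM$ be an $\aleph_1$-saturated model of $T$. By (T1), the extreme
value, mean value and implicit function theorems and Taylor's formula
hold for definable functions (\cite{Mi}, \cite{Se}). By (T2), on each
side of any point there is an interval which a given definable set
either contains or misses. Definable choice, without new parameters,
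follows as usual. Derivatives are set to $0$ where they do not exist.

A definable germ $g$ is {\em smooth} if it is $C^r$ for every $r$. By
saturation, one neighborhood serves for all $r$. We write $\hat g$ for
the Taylor series, and call $g$ {\em flat} if $\hat g=0$. If a smooth
germ vanishes on $x_1=0$ then its quotient by $x_1$ is smooth, by
Taylor's formula in $x_1$.

Let $\CH$ be the ordered field of germs at $0^+$ of definable functions
of one variable $s$. Bounded elements of $\CH$ have limits in $R$. We
write $g=o(h)$ if $|g|\leq\lambda|h|$ for all positive $\lambda\in R$.
An {\em arc} is a tuple from $\CH$ with limit $0$. By definable choice,
$0$ is in the closure of a definable set if and only if some arc lies
in the set. A {\em formal arc} is a tuple from $sR[[s]]$. We order
$R[[s]]$ by making $s$ a positive infinitesimal.

A point of $R^n$ is {\em generic} if it lies in no
$\emptyset$-definable set with empty interior.

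\begin{fact}\label{generic}
Let $c$ be a finite tuple and $X$ a $\emptyset$-definable set of least
dimension containing $c$.
\begin{enumerate}
\item Near $c$, the set $X$ is a smooth manifold and every
$\emptyset$-definable function on $X$ is smooth. A
$\emptyset$-definable set containing $c$ contains a neighborhood of $c$
in $X$.
\item The generic points form a dense open set, on which $f$ is smooth.
\item If a subtuple $a$ of $c$ is generic, the corresponding projection
$X\to R^n$ is a submersion at $c$.
\end{enumerate}
\end{fact}
\pf (1) is immediate from (T3), applied also to characteristic
functions. For (2), apply (T3) to a function which codes finitely many
characteristic functions. This shows that a finite union of definable
sets with empty interior has empty interior. Now use (1) and
saturation.

If (3) fails, let $X'\ni c$ be the set of points near which $X$ is a
$C^1$ manifold and at which the projection has rank less than $n$. Its
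image contains $a$, hence a neighborhood of $a$. A
$\emptyset$-definable section with values in $X'$ is $C^1$ near $a$,
which contradicts the chain rule.\qed

\head{Formal identities}
A {\em basic germ} at $0\in R^m$ is a polynomial over $R$ in the
variables $x_1,\ldots,x_m$ and in germs
$(\partial^\alpha f_j)(a+x_\sigma)$. Here $x_\sigma$ is an $n$-tuple
whose entries are variables or $0$, and $a$ is a generic point, which
may change from one occurrence to another. Partial derivatives of basic
germs are basic.

\begin{theorem}\label{lift}
Let $G_1(s,y),\ldots,G_p(s,y)$ be basic germs, $\hat y$ a formal arc
with $\hat G_i(s,\hat y)=0$ for all $i$, and $k\geq1$. Then there is a
smooth definable germ $y(s)$, congruent to $\hat y$ modulo $s^k$, with
$G_i(s,y(s))=0$ in $\CH$ for all $i$.
\end{theorem}
\pf {\em Step 1: a square system.} Let $\mathfrak a$ be the set of
basic germs $G$ with $\hat G(s,\hat y)=0$. Choose
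$F=(F_1,\ldots,F_r)$ from $\mathfrak a$, with $r$ maximal, such that
$\partial\hat F/\partial y$ has rank $r$ at $(s,\hat y)$. Write
$y=(y',y'')$ so that $J=(\partial\hat F/\partial y'')(s,\hat y)$ is
invertible over $R((s))$, and let $e>\operatorname{ord}\det J$.
Substitute
$$y'=\hat y'+s^{2e}z',\qquad y''=\hat y''+s^ez''.$$
Then $s^{-e}J^{-1}\hat F$ is a tuple of power series congruent to $z''$
modulo $s$. So $\hat F=0$ has a solution $z''=\zeta(s,z')$ with
$\zeta(s,0)=0$. For basic $G$, let $\tilde G\in R[[s,z']]$ be the
result of these substitutions in $\hat G$.

Put $\Delta=\det\partial F/\partial y''$. If $G\in\mathfrak a$ then, by
Cramer's rule,
$$\tilde\Delta\cdot\partial\tilde G/\partial z'_i=\pm s^{2e}\tilde D,
\qquad D=\det\partial(F,G)/\partial(y'',y'_i),$$
and $D\in\mathfrak a$ by the maximality of $r$. Since
$\tilde\Delta(s,0)\neq0$, induction on $\nu$ shows that all $\tilde G$
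with $G\in\mathfrak a$ have order at least $\nu$ in $z'$. So they all
vanish.

Choose $z'$ from $s^kR[[s]]$ so that $y'$ becomes a polynomial in $s$,
and add to $F$ the equations which say so. This changes $\hat y$ only
modulo $s^k$ and $s^e$. We may therefore assume that $F$ is a square
system with $\hat F(s,\hat y)=0$, whose Jacobian determinant at
$\hat y$ has order less than $e$.

\step{Step 2: a family of solutions.} Let $y_0(s)$ be the truncation of
$\hat y$ modulo $s^{2e}$. Let $c$ list the generic points and the
coefficients which occur in $F$, in the $G_i$ and in $y_0$. Take $X$ as
in Fact \ref{generic}, and choose among the coordinate functions a
system $u=(u_1,\ldots,u_l)$ of local coordinates on $X$ at $c$. We now
let the parameters vary in $X$.

The orders in $s$ of $F(s,y_0)$ and of the determinant of
$J_0=(\partial F/\partial y)(s,y_0)$ remain, respectively, at least
$2e$ and constant, for parameters near $c$. Hence
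$$s^{-e}J_0^{-1}F(s,y_0+s^ez)=z+s\Phi(u,s,z)$$
with $\Phi$ smooth. The implicit function theorem gives a smooth zero
$z(u,s)$. Its germ is $\emptyset$-definable, being the zero of least
norm. Put $y=y_0+s^ez$. By uniqueness of the formal solution, its
Taylor series at the parameter $c$ is $\hat y$. So the $G_i(s,y)$ are
flat, and it remains to prove that they vanish.

Let $\CS$ be the ring of smooth germs at $(c,0)$ of
$\emptyset$-definable functions on $X\times R$, and $B$ the subring of
germs which do not depend on $s$. By Fact \ref{generic}, a member of
$B$ which vanishes at $c$ is zero, so $B$ is a field. Expansion in $s$
is a homomorphism $\CS\to B[[s]]$ which commutes with $\partial_s$ and
the $\partial_{u_i}$. Its kernel consists of the $g$ for which $g(c,s)$
is flat, and we call these flat. Inequalities between members of $\CS$
will refer to their images $g(c,s)$ in $\CH$. Such an inequality
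persists on $V\times(0,\epsilon)$ for some neighborhood $V$ of $c$ in
$X$, because a threshold for $s$ can be chosen definably, and hence
continuously near $c$.

\step{Step 3: estimates.} Let $g\in\CS$ be flat. We claim that
\begin{equation}\label{small}
g=o(\partial_sg),\qquad \partial_{u_i}g=o(\partial_sg),
\end{equation}
and that for every iterated derivative $\theta$ in $(u,s)$ and every
rational $\delta\in(0,1)$,
\begin{equation}\label{power}
|\theta g|\leq|g|^{1-\delta}.
\end{equation}

Since $|\partial_sg|$ is nondecreasing near $0^+$, the mean value
theorem gives $|g|\leq s|\partial_sg|$. Suppose that
$|\partial_{u_i}g|>\lambda|\partial_sg|$ for some $\lambda>0$. We can
choose $\lambda$ in $B$. After replacing it by a smaller constant, the
inequality holds on $V\times(0,\epsilon)$, where $V$ is a box in the
coordinates $u$ and $g=0$ on $V\times\{0\}$. There $\partial_{u_i}g$
has constant sign. So $g$ increases strictly along one of the two
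segments joining $(u\pm se_i/\lambda,0)$ to $(u,s)$, and decreases
strictly along the other. This makes $g(u,s)$ both positive and
negative, which proves (\ref{small}).

If $g\neq0$ in $\CH$ then $|g|^\delta=o(s)$. The derivative of
$|g|^\delta$ is monotone, so it tends to $0$ by the mean value theorem.
This is (\ref{power}) for $\theta=\partial_s$, which is trivial if
$g=0$ in $\CH$. The general case follows by (\ref{small}) and
iteration.

\step{Step 4: a differential equation for flat germs.} Let
$b_1,\ldots,b_\kappa\in\CS^n$ be the arguments of $f$ and its
derivatives in $F(s,y)$ and the $G_i(s,y)$. At $s=0$ each $b_i$ is the
projection onto a generic subtuple. By Fact \ref{generic}(3), some
$n\times n$ minor of $\partial b_i/\partial u$ is a unit of $\CS$. Let
$A\sub\CS$ be the differential $B$-algebra generated by $s$, $y$, the
$f_j(b_i)$ and the inverses of these minors. By the chain rule $A$
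contains every $f_{ij\alpha}=(\partial^\alpha f_j)(b_i)$, and hence the
$G_i(s,y)$. The flat elements of $A$ form a prime differential ideal
$\ff$.

We claim that for every $g\in\ff$ there are a multiple $h$ of $g$ by a
power of $s$, an integer $N\geq0$, and elements $q\in A\setminus\ff$
and $p_{j\beta}\in A$, with each $p_{j\beta}/q$ bounded in $\CH$, such
that
\begin{equation}\label{kov}
q\,\partial_s^Nh-\sum_{j<N,\ j+|\beta|\leq N}
p_{j\beta}\,\partial_u^\beta\partial_s^jh\ \in\ \ff^2.
\end{equation}

Consider the module of K\"ahler differentials
$\Omega=\Omega_{A/B[s]}\otimes_AB((s))$. Each of our derivations
$\partial$ preserves $B[s]$, so it acts on $\Omega$, with
$\partial\,dx=d\,\partial x$. Put
$$\omega_{ij\alpha}=df_{ij\alpha}-\sum_{\nu=1}^n
f_{ij,\alpha+e_\nu}\,db_{i\nu}.$$
The chain rule gives
\begin{equation}\label{contact}
\partial\omega_{ij\alpha}=\sum_{\nu=1}^n(\partial b_{i\nu})\,
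\omega_{ij,\alpha+e_\nu}.
\end{equation}
Apply $d$ to the identity $F(s,y)=0$. Since the Jacobian determinant is
not flat, the entries of $dy$ lie in the $B((s))$-span of the
$\omega_{ij\alpha}$. This span is stable under the derivations, so it
is all of $\Omega$.

Let $\Omega_N$ be the $B[[s]]$-span of the $\omega_{ij\alpha}$ with
$|\alpha|\leq N$. Multiplying $g$ by a power of $s$, we get $h$ with
$dh\in\Omega_{N_0}$ for some $N_0$. By (\ref{contact}), each derivation
maps $\Omega_N$ into $\Omega_{N+1}$. As the chosen minors are units,
$\Omega_{N+1}$ is spanned by $\Omega_N$ and its derivatives in $u$
alone. Thus, with $w$ a central indeterminate,
$\bigoplus_N\Omega_Nw^N$ is a finitely generated graded module over the
ring generated by $B[[s]]$, $w$ and the $w\partial_{u_i}$. This ring is
an iterated Ore extension of $B[[s]][w]$, so it is left Noetherian.
Hence one of the elements $w^{N_0+j}\partial_s^jdh$ lies in the
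submodule generated by the preceding ones. Comparing degrees,
$$\partial_s^Ndh=\sum_{j<N,\ j+|\beta|\leq N}
r_{j\beta}\,\partial_u^\beta\partial_s^jdh,\qquad r_{j\beta}\in B[[s]].$$

This is a linear system for the $r_{j\beta}$ over the fraction field
$K$ of $A/\ff$. As $K$ is dense in $B((s))$, it has a solution in
$K\cap B[[s]]$. Write that solution as $p_{j\beta}/q$. The quotients
are bounded in $\CH$, and the left side $Q$ of (\ref{kov}) is an
element of $\ff$ with $dQ=0$ in $\Omega$. In characteristic zero the
map $\ff A_\ff/\ff^2A_\ff\to\Omega_{A_\ff/B(s)}\otimes K$ is injective
(\cite[Theorems 25.2 and 26.9]{Ma}). So $HQ\in\ff^2$ for some
$H\in A\setminus\ff$. Multiplying $q$ and the $p_{j\beta}$ by $H$
proves the claim.

\step{Step 5: conclusion.} The differential algebra $A$ is finitely
generated over $B$. Ritt's reduction by a characteristic set
(\cite[Chapter I, \S\S9--10]{Ko}) therefore gives
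$g_1,\ldots,g_\mu\in\ff$ such that every element of $\ff$, multiplied
by a suitable element of $A\setminus\ff$, lies in the differential
ideal which they generate. Let $g$ be the largest of them in absolute
value in $\CH$.

If $g=0$ in $\CH$, then by (\ref{power}) all of $\ff$ vanishes in
$\CH$, and we are done. Otherwise take $h$ as in Step 4. Elements of
$A$ are bounded, elements outside $\ff$ are larger in absolute value
than a power of $s$, and $h$ is flat. So (\ref{power}) shows that every
element of $\ff$ is at most $|h|^{9/10}$ in absolute value. By
(\ref{kov}), its left side $Q$ satisfies $|Q/q|\leq|h|^{3/2}$. But by
(\ref{small}), every $\partial_u^\beta\partial_s^jh$ in the sum is
$o(\partial_s^Nh)$, and so $|Q/q|\geq|\partial_s^Nh|/2\geq|h|/2$. This
is a contradiction.\qed
\vspace{3mm}

Let $(\CC_m)_{m\geq0}$ be the smallest family of $R$-algebras of smooth
germs at $0\in R^m$ which contains the basic germs and is closed under
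the following operations: partial derivatives; composition with germs
vanishing at $0$; solving $g(x,y)=0$ for $y$, when $g(0)=0$ and
$\partial_yg(0)\neq0$; and division by $x_i$ of a germ which vanishes
on $x_i=0$. A member which is nonzero at $0$ is a unit.

\begin{fact}\label{qa}
A flat member of $\CC_m$ is zero. Consequently, if $g\in\CC_m$ and a
monomial divides $\hat g$, then it divides $g$ in $\CC_m$.
\end{fact}
\pf Every derivative $g$ of a member of $\CC_m$ has two properties:

(a) For all $b$ near $0$, the germ $g(b+x)$ is in $\CC_m$.

(b) There is a Boolean combination $\sigma(x,y,z)$ of equations between
basic germs such that, for arcs $x$ and $y$, we have $y=g(x)-g(0)$ if
and only if $\sigma(x,y,z)$ holds for some arc $z$. The same $\sigma$
describes $\hat g$ on formal arcs.

Both follow by induction on the construction, using for (a) that the
generic points form an open set. The only case of (b) which needs
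comment is a quotient $G/x_i$. Where $x_i\neq0$, its derivative of
order $\beta$ is a rational expression in $x_i$ and the derivatives of
$G$. Where $x_i=0$, it equals $\partial^{\beta+e_i}G/(\beta_i+1)$.

If $g\in\CC_1$ is flat then $\sigma(s,0,z)$ has a formal solution. By
Theorem \ref{lift}, with $k$ large enough to preserve the inequations,
it has a solution in $\CH$. So $g(s)=0$ for small $s>0$, and the same
applies to $g(-s)$.

For flat $g\in\CC_m$, take a ball around $0$ on which (a) holds, and a
point $v$ in it. Let $\lambda\in[0,1]$ be maximal such that $g$
vanishes on the segment from $0$ to $\lambda v$. The germ
$g((\lambda+s)v)$ is a flat member of $\CC_1$, so it is zero. Hence
$\lambda=1$.\qed
\vspace{3mm}

Call a germ {\em normal} if it is a monomial times a unit.

\begin{fact}\label{normal}
Let $g_1,\ldots,g_r\in\CC_m$ and let $\gamma\in\CH^m$ be an arc. There
are $m'\leq m$, a map $\rho\in(\CC_{m'})^m$ with $\rho(0)=0$, and an
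arc $\gamma'$ with positive entries, such that $\gamma=\rho(\gamma')$
and each $g_i\circ\rho$ is zero or normal.
\end{fact}
\pf We use induction on $m$, the case $m=0$ being trivial. We make a
sequence of substitutions, lifting the arc each time. If an entry of
the arc becomes zero we set that variable to zero, and whenever the
number of variables drops we finish by induction. So assume that this
never happens. Changing signs, we keep all entries positive.

By Fact \ref{qa}, the factors of a normal germ are normal. So it
suffices to treat the product $g$ of the nonzero $g_i$. Write the
variables as $(x,y)$, with $y$ the last one. After a linear change,
$g(0,y)$ is not flat. We treat, by induction on $D$, all products of a
unit, a monomial in $x$, and a germ $h$ for which $h(0,y)$ has order
$D$. The case $D=0$ is clear.

Translating $y$ by the solution of $\partial_y^{D-1}h=0$, we get
$$h=Uy^D+\sum_{j=2}^Da_j(x)y^{D-j},$$
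with $U$ a unit and $a_j(0)=0$. Apply the statement for $m-1$ to the
$x_i$, the $a_j$ and the differences $a_i^{D!/i}-a_j^{D!/j}$. If all
the $a_j$ are now zero we are done. When the difference of two normal
germs is zero or normal, one of the two divides the other. So, after
replacing each $x_i$ by $x_i^{D!}$,
$$h=Uy^D+\sum_{j=2}^Db_j(x)x^{j\alpha}y^{D-j},$$
where $\alpha\neq0$ and some $b_j$ is a unit. We now use induction on
$|\alpha|$. Choose $i$ with $\alpha_i>0$.

If $x_i/y$ tends to $0$ along the arc, replace $x_i$ by $x_iy$. Then
$h$ becomes $y^D$ times a unit. Otherwise $y/x_i$ has a limit
$\lambda\in R$, and we replace $y$ by $x_i(\lambda+y)$. Then $h$
becomes $x_i^Dh_1$, where
$$h_1=U(\lambda+y)^D+\sum_{j=2}^Db_jx^{j(\alpha-e_i)}(\lambda+y)^{D-j}.$$
Here $h_1(0,y)$ is a polynomial of degree $D$. If its order is less
than $D$, the induction on $D$ applies. If not, it is $U(0)y^D$. The
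coefficient of $y^{D-1}$ then gives $\lambda=0$, and the other
coefficients give $\alpha\neq e_i$. So the induction on $|\alpha|$
applies.\qed

\begin{fact}\label{arcs}
A Boolean combination of sign conditions on basic germs is satisfied by
an arc if and only if it is satisfied by a formal arc. Whether this
happens depends only on the type, in the language of ordered rings, of
the Taylor coefficients of these germs, and not otherwise on $\CM$.
\end{fact}
\pf Given a formal arc, apply Theorem \ref{lift} to the germs which
vanish on it, with $k$ large enough to preserve the other signs. Given
an arc $\gamma$, apply Fact \ref{normal}. The formal arc
$\hat\rho(s,\ldots,s)$ gives the germs the same signs as $\gamma$ does.
Finally, the countably many coefficients of a formal solution can be
copied, over the Taylor coefficients, into any $\aleph_1$-saturated
real closed field.\qed

\head{Eliminating the quantifiers}
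A {\em frame} is a triple $(\CM,a,t)$, where $\CM\models T$, the point
$a$ is generic, and $t>0$ is smaller than every positive element
definable from $a$. Frames form an elementary class, so when studying
one we may assume that it is $\aleph_1$-saturated. In a frame, a
formula over $a$ is true of $t$ if and only if it is true of all small
enough positive elements. In particular, $\phi$ holds at $a$ if and
only if $\CM_{a,t}\models\phi$. Put $I=[-t,t]$. By Fact \ref{generic},
every point of $a+I^n$ is generic.

The {\em type} of a frame is the set of differential conditions which
hold at $a$. Our aim is to show that it determines the theory of
$\CM_{a,t}$.

For now, all variables range over $I$. A {\em simple term} is a
polynomial over $\mathbb Z$ in $t$, the variables, and expressions
$(\partial^\alpha f_j)(a+x_\sigma)$. A {\em simple formula} is a
Boolean combination of sign conditions on simple terms. An
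{\em existential formula} is one of the form $\exists z\,\chi$, with
$\chi$ simple.

\begin{fact}\label{closure}
\begin{enumerate}
\item The truth of an existential sentence depends only on the type of
the frame.
\item If $\chi(x,z)$ is simple, then ``$z$ is in the closure of
$\{z':\chi(x,z')\}$'' is equivalent, in all frames, to one simple
formula.
\end{enumerate}
\end{fact}
\pf (1) Display the occurrences of $t$. The sentence
$\exists z\,\chi(t,z)$ is true if and only if some arc $(\tau,z)$
satisfies $\tau>0$, $|z_i|\leq\tau$ and $\chi(\tau,z)$. Now use Fact
\ref{arcs}.

(2) The statement says that some arc $y$ satisfies $|z_i+y_i|\leq t$
and $\chi(x,z+y)$. These are sign conditions on basic germs, whose
Taylor coefficients are rational multiples of values of simple terms at
$(x,z)$. By Fact \ref{arcs}, the truth of the statement depends only on
the simple formulas which $(x,z)$ satisfies. Compactness finishes the
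proof.\qed
\vspace{3mm}

We need the following extension of the theorem of Lipshitz and
Robinson. It is a special case of \cite[\S3]{CL}; see also \cite{CLR}.

\begin{theorem}[Cluckers, Lipshitz, Robinson]\label{clr}
Let $\Gamma$ be a divisible ordered abelian group. Expand the Hahn
field $\reals((\varpi^\Gamma))$ by the functions on $[-1,1]^m$ given by
series $\sum_\gamma P_\gamma(x)\varpi^\gamma$ with well-ordered support
and $P_\gamma\in\reals[x_1,\ldots,x_m]$. The resulting structure is
o-minimal.
\end{theorem}

Any real closed field $R$ embeds in some $\reals((\varpi^{\Gamma_0}))$,
and then $R[[s]]$ embeds in the Hahn field of the lexicographic product
$\Gamma=\mathbb Q\times\Gamma_0$. For $P\in R[[x]]$, the series
$P(s^{1/2}x)$ has the above form. So $P$ gives a definable $C^1$
function, with the expected derivatives, on a cube whose interior
contains all formal arcs.

\begin{fact}\label{finite}
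Fix a type $p$ and a simple formula $\chi(x,z)$. There is a number $q$
such that, in every frame of type $p$ and for every $x$, the set
$\{z\in I^m:\chi(x,z)\}$ has at most $q$ isolated points.
\end{fact}
\pf Let $z$ be such a point. Among the simple terms which vanish at
$(x,z)$, choose $F_1,\ldots,F_r$ with independent gradients in $z$ and
with $r$ maximal. The argument with Cramer's rule in Step 1 shows that
every simple term which vanishes at $(x,z)$ vanishes on the formal
manifold $F=0$ through $z$. If $r<m$, this manifold carries a nonzero
formal arc, along which all simple terms keep their signs. By Fact
\ref{arcs}, $z$ would not be isolated. So $z$ is a nonsingular zero of
a square system $F$ of simple terms. By compactness, finitely many
systems suffice.

It remains to bound the number of nonsingular zeros of one system
$F(t,x,z)$. Fix an $\aleph_1$-saturated frame of type $p$. The
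statement that some $x$ admits $q$ distinct nonsingular zeros is an
existential sentence. If it is true in some frame of type $p$ then, by
Fact \ref{closure}(1) and its proof, it is witnessed by a formal arc
$(\tau,x,z^1,\ldots,z^q)$ over the fixed frame. In the structure of
Theorem \ref{clr}, the $z^i$ are isolated zeros of
$\hat F(\tau,x,\cdot)$. O-minimality bounds their number independently
of $\tau$ and $x$.\qed

\begin{fact}\label{complement}
Fix a type $p$. The following hold uniformly in frames of type $p$.
\begin{enumerate}
\item For existential $E(x,y)$, with $y$ a single variable, there is an
existential $D(x,y)$ such that the fibers $D_x$ have bounded finite
size and contain the boundaries of the fibers $E_x$.
\item The negation of an existential formula is equivalent to an
existential formula.
\end{enumerate}
\end{fact}
\pf (1) We may assume that $E$ is the projection of a set $Z$ of
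triples $(x,y,z)$, given by $G=0$, $H_1>0,\ldots,H_r>0$, with $G$ and
the $H_i$ simple terms. Put $H=\prod H_i$, and order each fiber
$Z_{x,y}$ lexicographically by $(H,z_1,\ldots,z_m)$. Let $W\sub Z$
consist of the points which are local maxima in their fiber. By Fact
\ref{closure}(2), used with a copy of $z$ among the parameters, $W$ is
simple.

If $Z_{x,y}$ is nonempty then so is $W_{x,y}$: maximize on the closed
and bounded set where $G=0$ and all $H_i\geq0$. Also $W_{x,y}$ is
discrete. Otherwise it would contain a nonconstant continuous definable
curve, which by (T2) we may take to be strictly monotone in the
lexicographic order, and this is absurd. So by Fact \ref{finite} the
fibers $W_{x,y}$ have bounded finite size.

Call a point $(y,z)$ of the closure of $W_x$ {\em ordinary} if it
belongs to $W_x$, and also to the closures of both $W_x\cap\{y'<y\}$
and $W_x\cap\{y'>y\}$. Let $V_x$ be the set of the other points of the
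closure. By Fact \ref{closure}(2), $V$ is simple. For any $y_0$, (T2)
shows that over a small interval on either side of $y_0$ the set $W_x$
is a finite union of graphs of continuous maps, which have limits at
$y_0$. So $V_x$ has no points over these intervals and finitely many
over $y_0$. Thus $V_x$ is discrete, and it has bounded finite size by
Fact \ref{finite}.

Let $D$ be the projection of $V$. A boundary point $y$ of $E_x$ lies
under some point of the closure of $W_x$. If that point were ordinary
then $E_x$ would contain $y$ and accumulate at $y$ from both sides, so
$y$ would be interior by (T2). Hence $y\in D_x$.

(2) We use induction on the number of free variables. For sentences we
have Fact \ref{closure}(1). For $E(x,y)$, take $D$ as in (1) and add
$\pm t$ to its fibers. If $D_x$ has exactly $j$ points, they divide $I$
into $2j-1$ pieces, namely the points and the open intervals between
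them. By (T1), each piece is contained in $E_x$ or disjoint from it.
The conditions

``$D_x$ has more than $j$ points'',

``there are $d_1<\cdots<d_j$ in $D_x$ whose $i$-th piece meets $E_x$''

\noindent are existential in $x$, so by induction their negations are
existential. Now $\neg E(x,y)$ says that, for one of finitely many
pairs $(i,j)$, both conditions fail and there are $d_1<\cdots<d_j$ in
$D_x$ whose $i$-th piece contains $y$.\qed

\head{Proof of Theorem \ref{main}}
Every element of $R$ is a quotient of two elements of $I$. So, after
unnesting terms, $\phi$ can be rewritten with a simple matrix and with
quantifiers over $I$. By Facts \ref{complement}(2) and
\ref{closure}(1), its truth in $\CM_{a,t}$ depends only on the type of
the frame. By compactness it is equivalent, in all frames, to a single
differential condition $\phi^\partial$.

In an $\aleph_1$-saturated model of $T$ every generic point belongs to
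a frame. So the definable set on which $\phi$ and $\phi^\partial$
disagree contains no generic point, and it has empty interior by Fact
\ref{generic}(2). This last statement is a sentence of $\mathcal L$,
which is therefore provable from $T$. As $T$ is recursive, we can find
a suitable $\phi^\partial$ by searching through proofs.\qed
\vspace{3mm}

For Theorem \ref{transfer} we quote two results of differential
algebra. The first is Riquier's existence theorem, in the following
form (\cite[Chapters VIII and IX]{Ri}). {\em For every prime
differential ideal $\mathfrak p$ of $\mathbb Q\{Y_1,\ldots,Y_d\}$ there
is $H\notin\mathfrak p$ such that, for all large $k$, every real
$k$-jet which annihilates the members of $\mathfrak p$ of order at most
$k$, but not $H$, extends to a convergent real solution of
$\mathfrak p$.} (Take for $H$ the product of the initials and separants
of a characteristic set for an orderly Riquier ranking, and set the
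parametric derivatives of order above $k$ to zero.) The second is that
{\em the theory of ordered fields with $n$ commuting derivations has a
complete, recursively axiomatized model companion} (\cite{Tr},
\cite{Riv}).

\head{Proof of Theorem \ref{transfer}}
(2) implies (1) because $\reals_{an}$ is o-minimal (\cite{DD}).

Assume (1), or just its analogue for a model of $T$. Pass to an
$\aleph_1$-saturated extension and take a generic $a$ at which $\phi$,
and hence $\phi^\partial$, holds. By Fact \ref{generic}, the germs at
$a$ of $\emptyset$-definable functions form an ordered field with $n$
commuting derivations. In it $f$ satisfies $\phi^\partial$. This is
(3).

Assume (3), and let $\mathfrak p$ be the differential ideal of a
solution. Take $k$ large. By Tarski's theorem there is a real $k$-jet
which annihilates the members of $\mathfrak p$ of order at most $k$,
and which gives $H$ and the polynomials in $\phi^\partial$ the same
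signs as the solution does. Riquier's theorem gives an analytic $f$
which satisfies $\phi^\partial$ on a ball. By Theorem \ref{main},
applied in $\reals_{an}$, the sentence $\phi$ holds on a smaller ball.
This is (2).

Finally, (3) is expressed by an existential sentence in the model
companion, which is a decidable theory.\qed

\head{Proof of Theorem \ref{uniform}}
Identify $R$ with $(-t,t)$ by $y\mapsto ty/(1+|y|)$, and write the
entries of $x$ as quotients. By Fact \ref{complement}, each frame
satisfies the stated sentence for some $q$. By compactness one $q$
serves for all frames, and so the sentence holds almost everywhere in
every model of $T$. Theorem \ref{transfer} allows us to test
$q=0,1,2,\ldots$ in turn.\qed

\head{A question}
The condition $\phi^\partial$ makes sense for an arbitrary $C^\infty$
map $f$ on $\reals^n$. Is it true that, for all $a$ in a dense open
set, $\phi$ holds at $a$ if and only if $\phi^\partial$ does? Our proof
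of Theorem \ref{lift} uses (T2) in an essential way. We also do not
know any explicit bound on the order of $\phi^\partial$.
\vspace{3mm}

The model for Steps 3--5 was Holmgren's uniqueness theorem. The heat
equation $g_s=g_{uu}$, which underlies the example of Kovalevskaya
mentioned in \cite{HP}, has the solution $s^{-1/2}e^{-u^2/4s}$. This is
definable in an o-minimal field, and is flat along $s=0$ for $u\neq0$.
The purpose of (\ref{kov}) is to show that near generic points flat
germs obey equations of Cauchy--Kovalevskaya type, which leave no room
for such solutions.

\end{document}
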